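\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{que}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Valuations and last nonzero digits of regular sequences]{A local--global principle for valuations and last nonzero digits of $k$-regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_n)_{n\geq 0}$ be any $k$-regular sequence of integers and let $b\geq 2$ be any base. We prove that the $b$-adic valuations of $a_n$ are $k$-regular as soon as they are $k$-automatic modulo infinitely many integers. This happens if and only if the last $d$ nonzero digits of $a_n$ are $k$-automatic for every $d$, and if and only if deleting the trailing zeros of $a_n$ leaves a $k$-regular sequence. The valuation is then given by a pattern-counting formula. For polynomial sequences, the link between valuations and last nonzero digits is due to Sobolewski. Our proof works for arbitrary noncommutative rational series, and it yields the theorem of Bell and Smertnig on P\'olya series over $\Q$ as a special case. We also show that these conditions are semidecidable but not decidable.
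\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix an integer $k\geq 2$. The subsequences $(a_{k^in+j})_{n\geq 0}$ with $i \geq 0$ and $0\leq j<k^i$ make up the $k$-kernel of a sequence $(a_n)_{n \geq 0}$. The sequence is $k$-automatic when the kernel is finite. It is $k$-regular, in the sense of Allouche and Shallit \cite{AS92}, when the kernel generates a finitely generated $\Z$-module. Regular sequences include polynomials, digit sums, Stern's sequence and the solutions of many divide-and-conquer recurrences. They are closed under sums, products and convolution.

They are not closed under taking valuations. For a base $b\geq 2$ and an integer $x\neq 0$, let $\nu_b(x)$ be the largest $v$ such that $b^v\mid x$, and put
$$ \LL_b(x)=b^{-\nu_b(x)}x, \qquad \ell_{b,d}(x)=\LL_b(x)\bmod b^d. $$
Thus $\nu_b$ counts trailing zeros, $\LL_b$ deletes them, and $\ell_{b,d}$ returns the last $d$ digits of what remains. We put $\LL_b(0)=\ell_{b,d}(0)=0$. In a sequence of valuations, a term $\nu_b(0)=+\infty$ is always replaced with $0$.

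Bell \cite{Bel07} showed that for a nonzero polynomial $f$ and a prime $p$, the sequence $(\nu_p(f(n)))_{n \geq 0}$ is $p$-regular exactly when all roots of $f$ in $\Z_p$ are rational. Shu and Yao \cite{SY11} extended this to $p$-adic analytic functions, and hence to linear recurrences. The rational $p$-adic zeros of recurrences are studied further in \cite{BLNOW, Bac26}. Sobolewski \cite{Sob22} treated all bases and all three functions $\nu_b$, $\LL_b$, $\ell_{b,d}$. By comparing the three resulting classifications he obtained, in particular, the following.

\begin{thm}[Sobolewski \cite{Sob22}] \label{thm:Sob}
For a nonzero $f\in\Z[X]$ and $b\geq 2$ the following are equivalent: $(\nu_b(f(n)))_{n\geq 0}$ is $b$-regular; $(\LL_b(f(n)))_{n\geq 0}$ is $b$-regular; $(\ell_{b,d}(f(n)))_{n\geq 0}$ is $b$-automatic for all $d\geq 1$.
\end{thm}

These results rest on factoring out finitely many roots. A general regular sequence has no analytic interpolation in $n$, and no finite set of roots governs its valuations. Formulas for valuations have instead been found case by case, for instance in \cite{GMU18} for certain powers of the Thue--Morse series. This leads to three questions.

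\begin{que} \label{que:1}
Does Theorem \ref{thm:Sob} reflect a property of all regular sequences?
\end{que}

\begin{que} \label{que:2}
In \cite{Sob22}, irregularity of a sequence of valuations is detected by reducing it modulo an integer. Does this test succeed for the valuations of every regular sequence?
\end{que}

\begin{que} \label{que:3}
Is there an effective criterion for regularity of the valuations, as there is for polynomials?
\end{que}

We answer the first two questions affirmatively and the third negatively. For general sequences, automaticity modulo every integer is much weaker than regularity (see Example \ref{ex:needed}). The answer to Question \ref{que:2} is therefore a rigidity property of valuations of regular sequences.

The closest general result known to us is the solution by Bell and Smertnig \cite{BS21} of Reutenauer's conjecture on P\'olya series. Over $\Q$ it implies that a regular sequence has regular valuations if only finitely many primes divide its nonzero terms. Their proof uses unit equations. Our hypothesis concerns a single base and says nothing about other prime factors, so unit equations are not available. We use compactness instead. The methods do not cover sequences, such as the Ap\'ery numbers, which are merely $p$-automatic modulo all powers of $p$.

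The results are stated in Section \ref{sec:main}. Section \ref{sec:prelim} collects facts about rational series, and Section \ref{sec:tame} develops the basic tools. Applications and examples are given in Section \ref{sec:applications}. The main theorem is proved for invertible matrices in Section \ref{sec:invertible} and in general in Section \ref{sec:general}.

\section{Main results} \label{sec:main}

Let $(n)_k$ denote the base-$k$ expansion of $n$.

\begin{thm} \label{thm:main}
Let $k,b\geq 2$ and let $(a_n)_{n\geq 0}$ be a $k$-regular sequence of integers. The following conditions are equivalent:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item the sequence $(\nu_b(a_n))_{n\geq 0}$ is $k$-regular;
\item for infinitely many $m$ the sequence $(\nu_b(a_n)\bmod m)_{n\geq 0}$ is $k$-automatic;
\item the sequence $(\LL_b(a_n))_{n\geq 0}$ is $k$-regular;
\item for all $d\geq 1$ the sequence $(\ell_{b,d}(a_n))_{n\geq 0}$ is $k$-automatic;
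\item there are integers $c_j$ and regular languages $L_j,L'_j$, where $j=1,\ldots,h$, such that for all $n$ we have
$$ \nu_b(a_n)=\sum_{j=1}^h c_j\,\#\{(u,v)\in L_j\times L_j' : \ uv=(n)_k\}. $$
\end{enumerate}
If they hold, then the set $\{n: a_n=0\}$ is $k$-automatic.
\end{thm}

No relation between $k$ and $b$ is assumed. Condition (v) has the same shape as Kummer's formula for $\nu_p\binom{2n}{n}$, which counts the positions where a carry occurs.

We deduce Theorem \ref{thm:main} from a statement about words. That statement also applies to multidimensional sequences and to other numeration systems. Write $b=b_1\cdots b_s$, where the $b_i=p_i^{l_i}$ are powers of distinct primes. Following \cite{Sob22}, put $\Z_b=\prod_i\Z_{p_i}$ and $\Q_b=\prod_i\Q_{p_i}$, with $\Q$ embedded diagonally. For nonzero $x\in\Q_b$ let $\nu_b(x)=\max\{v: x\in b^v\Z_b\}$, and define $\LL_b$ and $\ell_{b,d}$ as before.

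Let $\Sigma$ be a finite alphabet. We call a function on $\Sigma^*$ \emph{automatic} if it is computed by a finite automaton with output.

\begin{thm} \label{thm:series}
Let $\mu\colon\Sigma^*\to M_r(\Q)$ be a monoid morphism, let $\varphi\colon M_r(\Q)\to\Q_b$ be $\Q$-linear, and put $S=\varphi\circ\mu$. Assume that one of the following holds on the set $\{w: S(w)\neq 0\}$:
\begin{enumerate}
\item[\textup{(V)}] for infinitely many $m$, the function $\nu_b(S(w))\bmod m$ agrees with an automatic function;
\item[\textup{(D)}] for all $d \geq 1$, the function $\ell_{b,d}(S(w))$ agrees with an automatic function.
\end{enumerate}
Then this set is a regular language. Moreover, $\nu_b(S(w))$ and $b^{-\nu_b(S(w))}$, extended by $0$ outside it, are rational series over $\Q$.
\end{thm}

An analytic factor may be included. We call $f=(f_1,\ldots,f_s)\colon\Z_b\to\Q_b$ \emph{analytic} if each $f_i$ is given by a power series over $\Q_{p_i}$ converging on $\Z_{p_i}$.

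\begin{cor} \label{cor:analytic}
Let $f\colon \Z_b\to\Q_b$ be analytic and let $(a_n)_{n \geq 0}$ be a $k$-regular sequence of integers. Then conditions \textup{(i), (ii), (iv)} are equivalent for the sequence $(f(n)a_n)_{n\geq 0}$.
\end{cor}

Taking $a_n=1$ and $k=b$ recovers the equivalence of (i) and (iv) proved in \cite{Sob22}. The next corollary is known, but we obtain it without unit equations.

\begin{cor}[Bell, Smertnig \cite{BS21}] \label{cor:Polya}
Let $S$ be a rational series over $\Q$ whose nonzero values lie in the group generated by $-1$ and primes $q_1,\ldots,q_t$. Then $S(w)=\eta(w)\prod_i q_i^{e_i(w)}$, where the $e_i$ are integer-valued rational series and $\eta$ is automatic with values in $\{-1,0,1\}$.
\end{cor}

Finally, we answer Question \ref{que:3}. Other undecidable properties of regular sequences can be found in \cite{KS22}.

\begin{thm} \label{thm:undecidable}
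Fix $k,b\geq 2$. There is a procedure which, given a linear representation of a $k$-regular sequence of integers, halts exactly when the conditions of Theorem \ref{thm:main} hold, and then returns a formula \textup{(v)}. No algorithm decides whether these conditions hold.
\end{thm}

\section{Preliminaries on regular sequences and rational series} \label{sec:prelim}

A function $F\colon\Sigma^*\to\Q$ is a \emph{rational series} if it is the composition of a morphism $\Sigma^*\to M_r(\Q)$ with a linear form. We use the following facts from \cite{BR11}. Part (iv) is a theorem of Sch\"utzenberger, proved in Chapter 9 of that book.

\begin{prop} \label{prop:rational}
\begin{enumerate}[label={\textup{(\roman*)}}]
\item Rational series are closed under linear combinations, pointwise products, and Cauchy products $(FG)(w)=\sum_{uv=w}F(u)G(v)$. They are also closed under composition with morphisms of free monoids, and under substituting for each letter a rational series vanishing at the empty word.
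\item A series $F$ is rational if and only if the functions $v\mapsto F(uv)$, for $u\in\Sigma^*$, span a finite-dimensional space. A series with finitely many values is rational if and only if it is automatic.
\item An integer-valued rational series has a representation over $\Z$.
\item An integer-valued rational series which is $O(|w|+1)$ is a $\Z$-linear combination of Cauchy products of two characteristic functions of regular languages.
\end{enumerate}
\end{prop}

We identify a sequence $(a_n)_{n \geq 0}$ with the series equal to $a_n$ at $(n)_k$ and to $0$ at words with a leading zero. A sequence of integers is $k$-regular if and only if this series is rational \cite{AS92}.

By a \emph{congruence} we mean a monoid congruence of finite index on $\Sigma^*$. A function is automatic if and only if it is constant on the classes of some congruence. Let $M$ be the quotient by a congruence, and let $[w] \in M$ denote the class of $w$. The \emph{two-sided automaton} of $M$ has the set of states $M\times M$ and the transitions
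$$ (\alpha,[a]\beta)\xrightarrow{\ a\ }(\alpha[a],\beta), \qquad a\in\Sigma. $$
A word labels at most one path between two given states. The path labelled $w$ from $(1,[w])$ to $([w],1)$ visits the states $([u],[v])$ with $uv=w$.

From now on we write $\nu=\nu_b$. We have $\nu(xy)\geq\nu(x)+\nu(y)$. We also have $\nu(x+y)\geq\min\{\nu(x),\nu(y)\}$, with equality if $\nu(x)\neq\nu(y)$. Both $\nu$ and $\ell_{b,d}$ are locally constant on $\Q_b\setminus\{0\}$. The valuation of a vector in $\Q_b^N$ is the least valuation of its coordinates. The vectors of valuation $0$ form a compact set.

\begin{lem} \label{lem:bounded}
Let the letters of a finite alphabet act on $\Q_b^N$ by $\Q_b$-linear maps. If the orbit of $\xi$ is bounded, then $w\mapsto \xi w\bmod b^t$ is automatic for every $t$.
\end{lem}
\begin{proof}
The $\Z_b$-module $\Lambda$ generated by the orbit is bounded, hence finitely generated. It is stable under the action. The finite sets $\Lambda/b^{t'}\Lambda$, for large $t'$, serve as sets of states.
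\end{proof}

\section{Basic properties of tame functionals} \label{sec:tame}

We treat the two cases of Theorem \ref{thm:series} together. In case (V), a \emph{test} is a function $\nu\bmod m$, with $m$ in a fixed infinite set. In case (D), a test is any of the functions $\ell_{b,d}$.

Fix a morphism $\mu\colon\Sigma^*\to M_r(\Q)$. For $L\subset\Sigma^*$, let $\langle L\rangle$ be the $\Q$-span of $\mu(L)$, and put $\dim L=\dim\langle L\rangle$. A \emph{functional} is a $\Q$-linear map $\varphi$ from $M_r(\Q)$, or a subspace of it, to $\Q_b$. We abbreviate $\varphi(\mu(w))$ to $\varphi(w)$.

A family of functionals is \emph{tame on $L$} if for every test $\kappa$ there is a congruence $\sim$, common to the whole family, such that each member $\varphi$ satisfies
$$ \kappa(\varphi(w))=\kappa(\varphi(w')) \quad\text{whenever } w,w'\in L,\ w\sim w',\ \varphi(w)\neq 0,\ \varphi(w')\neq 0. $$
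Multiplying the members by arbitrary powers of $b$ preserves tameness. For words $u,v$ put
$$ \varphi_{u,v}(g)=\varphi(\mu(u)\,g\,\mu(v)). $$
If $\varphi$ is tame on $L$, then the family $\{\varphi_{u,v}: uBv\subset L\}$ is tame on $B$.

The \emph{profiles} of $\varphi$ on $L$ are the three series which equal
$$ 1, \qquad \nu(\varphi(w)), \qquad b^{-\nu(\varphi(w))} $$
on $\{w\in L:\varphi(w)\neq 0\}$ and vanish elsewhere. A regular language $L$ is \emph{good} (for $\mu$) if every functional tame on $L$ has rational profiles on $L$. Finite languages are good, and so are finite disjoint unions of good languages. Theorem \ref{thm:series} says that $\Sigma^*$ is always good.

Our first lemma shows that, within a tame family, a small perturbation changes no finite valuation.

\begin{lem} \label{lem:stability}
Let $L$ be regular, and let $(\varphi_n)_{n \geq 1}$ be a family which is tame on $L$ and converges to $\varphi$. Then $\varphi$ is tame on $L$. If $L$ is good, then for all sufficiently large $n$ we have $\nu(\varphi_n(w))=\nu(\varphi(w))$ for every $w$ in $L'=\{w\in L:\varphi(w)\neq 0\}$.
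\end{lem}
\begin{proof}
We may assume that the functionals are defined on all of $M_r(\Q)$. Tests are locally constant away from $0$, so $\varphi$ is tame with the same congruences. Given a test $\kappa$, choose a representative in $L'$ of each class meeting $L'$. Convergence at these finitely many words shows that, for large $n$,
\begin{equation} \label{eq:tests}
\kappa(\varphi_n(w))=\kappa(\varphi(w)) \quad\text{for all } w\in L' \text{ with } \varphi_n(w)\neq 0.
\end{equation}

Assume that $L$ is good. Then the third profile $W$ of $\varphi$ is rational. Put $\delta_n(w)=W(w)(\varphi_n(w)-\varphi(w))$. This vanishes outside $L'$, while on $L'$ we have
\begin{equation} \label{eq:delta}
W(w)\varphi_n(w)=\LL_b(\varphi(w))+\delta_n(w).
\end{equation}
Every $\delta_n(w)$ is a linear function of $\widetilde\mu(w)$, where $\widetilde\mu$ is the tensor product of $\mu$ and a morphism representing $W$.

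The spans of $\{\widetilde\mu(z):|z|<h\}$ stabilize as $h$ grows. Hence there are $h,c\geq 1$ such that every $\widetilde\mu(z)$ with $|z|=h$ is a combination of images of shorter words, with rational coefficients of valuation at least $-c$. Applying this to a prefix of $w$ gives
$$ \nu(\delta_n(w))\geq\min_{|w'|<|w|}\nu(\delta_n(w'))-c \qquad\text{for } |w|\geq h. $$
Fix an integer $t$. For large $n$ we have $\nu(\delta_n(w))>t$ whenever $|w|<h$. By considering a shortest word for which this inequality fails, we obtain an alternative:
\begin{equation} \label{eq:alternative}
\nu(\delta_n(w))>t \text{ for all } w, \qquad\text{or}\qquad t-c<\nu(\delta_n(w))\leq t \text{ for some } w.
\end{equation}

In case (D), take $t=c$. By \eqref{eq:delta}, the second option in \eqref{eq:alternative} contradicts \eqref{eq:tests} for $\kappa=\ell_{b,c+1}$. So $\nu(\delta_n)>0$ everywhere.

In case (V), take $t=-1$. The second option gives $-c\leq\nu(\varphi_n(w))-\nu(\varphi(w))\leq -1$, which contradicts \eqref{eq:tests} for a modulus $m>c$. So for large $n$, the difference $\varphi_n-\varphi$ lies in the $\Q_b$-module of functionals $\psi$ for which $W(w)\psi(w)$ is bounded. This module is a product of finite-dimensional $\Q_{p_i}$-spaces. The coordinates of $\varphi_n-\varphi$ in fixed bases of these spaces tend to $0$. Thus $\delta_n\to 0$ uniformly, and again $\nu(\delta_n)>0$ everywhere for large $n$.

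In both cases the assertion follows from \eqref{eq:delta}.
\end{proof}

As a consequence, finitely many words determine all the profiles of a tame family.

\begin{lem} \label{lem:uniform}
Assume that $L$ is good, and that so is every regular $Z\subset L$ with $\dim Z<\dim L$. Consider a family of functionals which is tame on $L$. Then there are words $z_1,\ldots,z_h\in L$ and rational series $c_1,\ldots,c_h$ supported on $L$ such that
\begin{equation} \label{eq:interpolation}
F(z)=\sum_{j=1}^h c_j(z)F(z_j)
\end{equation}
for all $z\in L$ and all profiles $F$ on $L$ of members of the family.
\end{lem}
\begin{proof}
It is enough to show that the profiles span a finite-dimensional space over $\Q$. Indeed, this space consists of rational series. We can then choose words $z_j$ whose evaluation maps form a basis of its dual, and let $(c_j)$ be the dual basis.

We use induction on $\dim L$, the case $\dim L=0$ being trivial. Suppose that the span is infinite-dimensional. Choose members $\varphi_1,\varphi_2,\ldots$, each having a profile outside the span of the profiles of its predecessors. Every subsequence has the same property.

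Multiplication by a power of $b$ does not change the span of the three profiles of a functional. After restricting to $\langle L\rangle$, rescaling, and passing to a subsequence, we may therefore assume that $\varphi_n\to\varphi\neq 0$. By Lemma \ref{lem:stability}, $\varphi$ is tame on $L$. Hence $Z=\{w\in L:\varphi(w)=0\}$ is regular, and clearly $\dim Z<\dim L$.

By induction, the profiles of the $\varphi_n$ on $Z$ span a finite-dimensional space. By Lemma \ref{lem:stability}, their profiles on $L\setminus Z$ eventually coincide with those of $\varphi$. This is a contradiction.
\end{proof}

The last lemma of this section says that tests detect an isolated zero. It is a variant of the nonperiodicity arguments in \cite{Sob22}.

\begin{lem} \label{lem:zero}
Let $f\colon\Z_b\to\Q_b$ be analytic with $f(0)=0$. Assume that for every test $\kappa$ there is $P\geq 1$ such that $\kappa(f(n))$ is constant on the positive multiples $n$ of $P$ with $f(n)\neq 0$. Then $f=0$.
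\end{lem}
\begin{proof}
Suppose that $f_1\neq 0$, say, and write $f_1(x)=cx^h(1+O(x))$ with $c\neq 0$ and $h\geq 1$. In case (V), choose a modulus $m>h$ and put $t=b$. In case (D), put $t=b+1$ and choose $d$ with $b_1^{d-1}\nmid t^h-1$. Let $P$ correspond to the chosen test.

Take $n=Pb^A(b/b_1)^{A'}$, where $A$ is large and $A'$ is large in terms of $A$. Since $f_i(0)=0$ for all $i$, the valuations of $f(n)$ and $f(tn)$ are attained at the first component.

In case (V) we get $\nu(f(tn))=\nu(f(n))+h$. In case (D) the two valuations agree. The first component $x$ of $\LL_b(f(n))$ is not divisible by $b_1$, and the first component of $\LL_b(f(tn))$ is congruent to $t^hx\not\equiv x \pmod{b_1^d}$. Either way the test distinguishes $f(n)$ from $f(tn)$, a contradiction.
\end{proof}

\section{Applications and examples} \label{sec:applications}

In this section we take Theorem \ref{thm:series} for granted and derive the other results of Section \ref{sec:main}.

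\begin{proof}[Proof of Theorem \ref{thm:main}]
The reduction of a regular sequence modulo an integer is automatic. Hence (i) implies (ii), and (iii) implies (iv). Under (ii) or (iv), Theorem \ref{thm:series} gives (i) and the assertion about zeros. It also shows that $\LL_b(a_n)$ is a pointwise product of rational series, which gives (iii). Finally, $\nu(a_n)=O(\log(n+2))$, so (i) and (v) are equivalent by Proposition \ref{prop:rational}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
By the Weierstrass preparation theorem, $f=Pg$, where $P\in\Q_b[X]$ and $g$ is analytic with values in $\Z_b^\times$. Multiplication by $g(n)$ preserves valuations, and it multiplies $\ell_{b,d}$ by a periodic sequence of units modulo $b^d$. So we may assume that $f=P$.

The series of $P(n)a_n$ has the form $\varphi\circ\mu$, because each $(n^ja_n)_{n\geq 0}$ is $k$-regular. Under (ii) or (iv), Theorem \ref{thm:series} gives (i). It also shows that the bounded series $\LL_b(P(n)a_n)$ again has the form $\varphi\circ\mu$. Its left translates form a bounded orbit in a finitely generated $\Q_b$-module, so Lemma \ref{lem:bounded} gives (iv). Clearly (i) implies (ii).
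\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Polya}]
Fix $i$ and an odd prime $m$. By Kummer theory and Chebotarev's theorem, there are infinitely many primes $q\equiv 1\pmod m$ modulo which $q_i$ is not an $m$-th power, while all the other $q_j$ are. For large such $q$, the function $S\bmod q$ is automatic. It determines $\nu_{q_i}(S(w))\bmod m$ whenever $S(w)\neq 0$. By Theorem \ref{thm:series}, $e_i=\nu_{q_i}(S)$ and $q_i^{-e_i}$ are rational. Hence $\eta=S\prod_iq_i^{-e_i}$ is rational with values in $\{-1,0,1\}$, and so it is automatic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
The procedure examines, in parallel, all candidates $e(n)$ for the right-hand side of (v). Each candidate is a sum of weights along a path in a two-sided automaton. We can therefore compute a linear representation of $b^{-e(n)}$, and thus of $u_n=b^{-e(n)}a_n$. Equality of rational series is decidable, so we can search for a representation of $u_n$ over $\Z$. If one is found, we compute an automaton for the set $\{n: b\mid u_n\}$, and check that $a_n$ and $e(n)$ vanish on this set. A candidate passes these checks if and only if it is correct.

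For undecidability we use the infinite Post correspondence problem, which is undecidable by \cite{Ruo85}. It asks whether two nonerasing morphisms $g,h\colon\Delta^*\to\{1,2\}^*$ agree on some infinite word. Let $j(u)$ be the length of the longest common prefix of $g(u)$ and $h(u)$. By K\"onig's lemma, a solution exists if and only if $j$ is unbounded.

Read the words $g(u)3$ and $h(u)4$ in base $b^3$, least significant digit first, and let $T(u)$ be the difference of the two numbers. Then $T$ is a rational series and $3j(u)\leq\nu(T(u))\leq 3j(u)+2$. Add a letter $\#$ to $\Delta$. If a word $w$ has $m$ occurrences of $\#$, and erasing them leaves $u$, put
$$ S(w)=T(u)^2+p_1\cdots p_s\,b^{2m}. $$
The two summands have $p_i$-adic valuations of different parity for each $i$. Hence
$$ \nu(S(w))=\min\{\nu(T(u)^2),\ 2m+\nu(p_1\cdots p_s)\}. $$
Encode the letters by distinct blocks of base-$k$ digits, all of the same length and all starting with $1$. Put $a_n=S(w)$ if $(n)_k$ encodes $w$, and $a_n=1$ otherwise. This sequence is $k$-regular, with a computable representation.

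If $j$ is bounded, then so is $\nu(a_n)$. It is then determined by $a_n$ modulo a fixed power of $b$, and hence automatic. If $j$ is unbounded, then the functions $m\mapsto\nu(S(u\#^m))$ become constant arbitrarily late. They span an infinite-dimensional space, so $\nu(a_n)$ is not $k$-regular.
\end{proof}

\begin{ex}
Regularity of valuations can fail for quite different reasons.
\begin{enumerate}[(a)]
\item For $k=b=5$ and $a_n=n^2+1$, it fails because of an irrational root \cite{Bel07}.
\item For the digit sum $a_n=s_k(n)$, it fails because of a zero along a repeated word. The valuation at the expansion $1^j$ is $\nu_b(j)$, which satisfies no linear recurrence.
\item Let $k=2$, $b=3$ and $a_n=3^{x(n)}+3^{y(n)}$, where $x(n)$ and $y(n)$ count the binary digits $0$ and $1$ of $n$. There is no cancellation, but $\nu_3(a_n)=\min\{x(n),y(n)\}$ is not $2$-regular.
\end{enumerate}
Raising the sequence in (a) to a highly divisible power shows that no fixed finite set of moduli $m$ or lengths $d$ suffices in Theorem \ref{thm:main}.
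\end{ex}

\begin{ex} \label{ex:needed}
Let $g(j)$ be the largest factorial not exceeding $j+1$, and put $a_n=b^{g(s_k(n))}$. This sequence has polynomial growth, is $k$-automatic modulo every integer, and satisfies (ii) and (iv). However, $g$ is unbounded and has arbitrarily long constant runs. So it satisfies no linear recurrence, and (i) fails. Thus these properties cannot replace regularity of $(a_n)_{n \geq 0}$.
\end{ex}

\section{Proofs for invertible matrices} \label{sec:invertible}

This section is devoted to the following result.

\begin{prop} \label{prop:invertible}
If $\mu(a)$ is invertible for every $a\in\Sigma$, then every regular language $L \subset \Sigma^*$ is good.
\end{prop}

We use induction on $D=\dim L$, for all $\Sigma$ and $\mu$ at once. If $D=0$, then $L$ is empty. \emph{Throughout the section we assume the proposition for languages of dimension less than $D$.} In particular, Lemma \ref{lem:uniform} applies to every good language of dimension at most $D$.

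The main case is $L=\Sigma^*$. There we first show that a finite automaton can follow the size of $\varphi_{u,v}$. This gives $\nu(\varphi(w))$, unless $\varphi(w)$ is much smaller than $\varphi_{u,v}$ for every factorization $w=uv$. We then show that the exceptional words are accepted by an automaton whose loops have dimension less than $D$. The next lemma lets us pass from loops to whole languages.

\begin{lem} \label{lem:Kleene}
Consider a finite automaton in which a word labels at most one path between two given states. Assume that each language $L_{qq'}$ of labels of paths from $q$ to $q'$ has dimension at most $D$. Assume also that for every state $q$ and all $z_1,\ldots,z_h\in L_{qq}$, the language $\{1,\ldots,h\}^*$ is good for the morphism $j\mapsto\mu(z_j)$. Then every $L_{qq'}$ is good.
\end{lem}
\begin{proof}
We follow the usual proof of Kleene's theorem. Number the states, and let $L^t_{qq'}$ be the set of labels of nonempty paths from $q$ to $q'$ whose intermediate states are at most $t$. The languages $L^0_{qq'}$ are finite, and
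$$ L^t_{qq'}=L^{t-1}_{qq'}\cup L^{t-1}_{qt}\,(L^{t-1}_{tt})^*\,L^{t-1}_{tq'}. $$
Here the union is disjoint, all factorizations are unique, and all languages involved have dimension at most $D$. It suffices to show that these products and stars preserve goodness.

Let $\varphi$ be tame on such a product $BB'$ of good languages, and let $F$ be one of its profiles. Apply Lemma \ref{lem:uniform} to $B$ and the family of functionals $g\mapsto\varphi(g\mu(v))$, where $v\in B'$. We get $F(zv)=\sum_jc_j(z)F(z_jv)$ for $z \in B$ and $v \in B'$. The series $F_j$ equal to $F(z_jv)$ for $v\in B'$, and to $0$ elsewhere, is rational because $B'$ is good. Thus $F=\sum_jc_jF_j$ is rational.

Now let $B=L^{t-1}_{tt}$ be good, let $\varphi$ be tame on $B^*$, and let $F$ be one of its profiles. Apply Lemma \ref{lem:uniform} to $B$ and the family $\{\varphi_{u,v}:u,v\in B^*\}$. Using \eqref{eq:interpolation} on one factor at a time, we obtain
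$$ F=\sum_{n\geq 0}\ \sum_{j_1,\ldots,j_n}F(z_{j_1}\cdots z_{j_n})\,c_{j_1}\cdots c_{j_n}, $$
where the products are Cauchy products. The series $j_1\cdots j_n\mapsto F(z_{j_1}\cdots z_{j_n})$ is rational by assumption. Since $F$ arises from it by the substitution $j\mapsto c_j$, it is rational too.
\end{proof}

For the next two lemmas, assume that the algebra $\A=\langle\Sigma^*\rangle$ has dimension $D$, and that
\begin{equation} \label{eq:generic}
\mu(\Sigma^*) \text{ is not contained in a union of two proper subspaces of } \A.
\end{equation}
Choose a basis of $\A$ containing the identity matrix $I$. It identifies functionals on $\A$ with vectors in $\Q_b^D$. Let $\Sp$ be the compact set of functionals of valuation $0$. Fix a nonzero functional $\varphi$ on $\A$ which is tame on $\Sigma^*$, and put
$$ \sigma(u,v)=\nu(\varphi_{u,v}), \qquad \Phi(u,v)=b^{-\sigma(u,v)}\varphi_{u,v}\in\Sp. $$
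A \emph{move} replaces $(u,v)$ with $(ua,v)$ or $(u,av)$, where $a \in \Sigma$. Each move acts on functionals by a $\Q_b$-linear automorphism. Hence there is $c_0$ such that a move changes the valuation of any nonzero functional by at most $c_0$.

\begin{lem} \label{lem:continuity}
For every $t \geq 1$ there is a congruence such that $\Phi(u,v)\bmod b^t$ depends only on the classes of $u$ and $v$.
\end{lem}
\begin{proof}
It suffices to compute $\Phi\bmod b^t$ by a finite automaton which reads moves, starting from the pair of empty words. Indeed, we may then spell $u$ forwards and $v$ backwards, and declare two words congruent if they act on the states in the same way in both roles.

\emph{Case} (D). Let $\psi\in\Sp$. By \eqref{eq:generic}, there are words $z_1,\ldots,z_D$ whose images form a basis of $\A$ and which satisfy $\psi(z_j)\neq 0$. The valuations $\nu(\psi(z_j))$ do not change under small perturbations of $\psi$. By compactness there is $c\geq 1$ with the following properties. The words $z_j$ can be chosen as a function of $\psi\bmod b^c$. For every $t$, this residue and the values $\ell_{b,t+c}(\psi(z_j))$ together determine $\psi\bmod b^t$.

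We may assume that $t\geq c+2c_0$. The automaton stores $\Phi(u,v)\bmod b^t$, together with the classes of $u$ and $v$ for the congruence attached to the test $\ell_{b,t+c}$. After a move to $(u',v')$, it knows the new classes, and it knows $\Phi(u',v')$ modulo $b^{t-2c_0}$. This determines the words $z_j$. By tameness, the classes determine
$$ \ell_{b,t+c}(\Phi(u',v')(z_j))=\ell_{b,t+c}(\varphi(u'z_jv')). $$
So the automaton recovers $\Phi(u',v')\bmod b^t$.

\emph{Case} (V). By \eqref{eq:generic}, any two elements of $\Sp$ are simultaneously nonzero at some word. By compactness of $\Sp^2$, there is $c$ such that for all $\psi,\psi'\in\Sp$ some word $z$ satisfies $|\nu(\psi(z))|\leq c$ and $|\nu(\psi'(z))|\leq c$.

Take a test with modulus $m>8c+2c_0$, and let $\sim$ be its congruence. Let $u\sim u'$ and $v\sim v'$, and choose $z$ as above for $\Phi(u,v)$ and $\Phi(u',v')$. Then $\nu(\varphi(uzv))\equiv\nu(\varphi(u'zv'))\pmod m$. Hence $\sigma(u,v)-\sigma(u',v')$ is within $2c$ of a multiple of $m$. By choosing a representative of each pair of classes, we obtain integers $\tau(u,v)$ such that $|\tau-\sigma|\leq 2c$ and $\tau\bmod m$ depends only on the classes.

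A move changes $\tau$ by at most $4c+c_0<m/2$. This change is therefore determined by the move and the classes. (A similar combination of bounded variation and continuity characterizes rational word functions \cite{RS91}.) Take one copy of $\Q_b^D$ for each pair of classes, and place $b^{-\tau(u,v)}\varphi_{u,v}$ in the copy indexed by $([u],[v])$. These vectors form a bounded orbit for a linear action of the moves on the direct sum. By Lemma \ref{lem:bounded}, an automaton computes them modulo $b^{t+2c}$, and this determines $\Phi\bmod b^t$.
\end{proof}

Choose increasingly fine congruences $\sim_1,\sim_2,\ldots$ such that every congruence is refined by one of them. By Lemma \ref{lem:continuity} we can arrange that:
\begin{itemize}
\item $\Phi(u,v)\bmod b^d$ depends only on the $\sim_d$-classes of $u$ and $v$;
\item the change of $\sigma(u,v)$ under a move depends only on the move and the $\sim_1$-classes of $u$ and $v$.
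\end{itemize}
The second property can be arranged because this change is determined by the move and $\Phi\bmod b^{2c_0+1}$. Spelling first $u$ and then $v$, we find that
\begin{equation} \label{eq:sigma}
\sigma(u,v)=G(u)+G_\alpha(v),
\end{equation}
where $\alpha$ is the $\sim_1$-class of $u$. Up to a constant, $G$ is a sum of integer weights along the run of a deterministic finite automaton. The same holds for each $G_\alpha$, with the automaton reading from right to left. In particular, $G$, $G_\alpha$, $b^{-G}$ and $b^{-G_\alpha}$ are rational, and $G$ and $G_\alpha$ are automatic modulo every integer.

Let $M_d=\Sigma^*/{\sim_d}$. We call a state $(\alpha,\beta)$ of the two-sided automaton of $M_d$
\begin{itemize}
\item \emph{deep} if $\Phi(u,v)(I)\equiv 0\pmod{b^d}$ for $u\in\alpha$ and $v\in\beta$;
\item \emph{full} if its language of loops $\{z:\alpha[z]=\alpha,\ [z]\beta=\beta\}$ has dimension $D$.
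\end{itemize}

\begin{lem} \label{lem:key}
For some $d$, no state is both deep and full.
\end{lem}
\begin{proof}
Suppose otherwise. Let $\widehat M=\varprojlim M_d$, a compact monoid in which $\Sigma^*$ is dense. The map $\Phi$ extends continuously to $\widehat M^2$. The image in $M_{d-1}^2$ of a deep and full state of $M_d^2$ is again deep and full. Hence there is $(x,y)\in\widehat M^2$ whose image is deep and full for every $d$. Put $\phi=\Phi(x,y)\in\Sp$, so that $\phi(I)=0$. Define
$$ E_d=\{z\in\widehat M: xz\sim_d x,\ zy\sim_d y\}, \qquad \Gamma_d=E_d\cap\Sigma^*. $$
Each $E_d$ is an open and closed submonoid. The set $\Gamma_d$ is dense in $E_d$, and $\langle\Gamma_d\rangle=\A$. We will show that $\phi$ vanishes on some $\Gamma_d$, which contradicts $\phi\neq 0$.

\emph{Step 1: a loop can be attached to either side.} For words $u\sim_1x$, $v\sim_1y$ and $z\in\Gamma_1$, put
$$ e(z)=\sigma(uz,v)-\sigma(u,v), \qquad e'(z)=\sigma(u,zv)-\sigma(u,v). $$
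These numbers do not depend on $u$ and $v$, and both functions are additive on $\Gamma_1$. Fix $u$ and $v$, and fix $z_1,\ldots,z_D\in\Gamma_1$ whose images form a basis of $\A$. With constants independent of $z$, we have
$$ e'(z)=\min_j\nu(\varphi(uz_jzv))+O(1)\geq\min_j\sigma(uz_jz,v)+O(1)=e(z)+O(1). $$
The reverse inequality holds by symmetry. So $e-e'$ is bounded and additive, and hence zero. It follows that $\Phi(uz,v)(I)=\Phi(u,zv)(I)$. By continuity,
\begin{equation} \label{eq:transfer}
\Phi(xz,y)(I)=\Phi(x,zy)(I) \qquad\text{for all } z\in E_1.
\end{equation}

\emph{Step 2: a compact monoid of operators.} Let $\Lambda$ be the $\Z_b$-module generated by the vectors $\Phi(u,v)$, for words $u\sim_1x$ and $v\sim_1y$. Finitely many of these vectors generate it. In particular it is closed, so it contains $\phi$. For $z\in\Gamma_1$ define an operator, acting on the right, by
$$ (\psi T_z)(g)=b^{-e(z)}\psi(\mu(z)g). $$
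Then $\Phi(u,v)T_z=\Phi(uz,v)$. Applying this to the generators, we see that $T$ extends to a continuous morphism $E_1\to\operatorname{End}(\Lambda)$, with $\phi T_z=\Phi(xz,y)$.

Put $E=\bigcap_dE_d=\{z:xz=x,\ zy=y\}$. Like every compact monoid, $E$ contains an idempotent $\epsilon$ such that $\epsilon E\epsilon$ is a group: any idempotent of its minimal ideal will do. Consider the set of $z\in E_1$ for which there is $\gamma\in\epsilon E\epsilon$ with
\begin{equation} \label{eq:close}
T_{\gamma z\epsilon}\equiv T_\epsilon \pmod{b^2\operatorname{End}(\Lambda)}.
\end{equation}
This set is open. It contains every $z\in E$, since we can take $\gamma=(\epsilon z\epsilon)^{-1}$. By compactness it contains $E_d$ for some $d$.

\emph{Step 3: an analytic family.} Fix $z\in\Gamma_d$. Take $\gamma$ as in \eqref{eq:close}, and put $\zeta=\gamma z\epsilon$. Then $T_\zeta=T_\epsilon+b^2H$, where $H\in\operatorname{End}(\Lambda)$ and $T_\epsilon H=HT_\epsilon=H$. The function
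$$ f(n)=(\phi T_\epsilon)(I)+\sum_{j\geq 1}\binom{n}{j}b^{2j}(\phi H^j)(I) $$
is analytic on $\Z_b$, because $b^{2j}/j!\to 0$. Since $x\epsilon=x$, we have $f(0)=\phi(I)=0$. For integers $n\geq 1$ we have
$$ f(n)=(\phi T_\zeta^n)(I)=\Phi(x\zeta^n,y)(I). $$

Let $\kappa$ be a test. Recall that $\Phi(u,v)(I)=b^{-\sigma(u,v)}\varphi(uv)$. By tameness and \eqref{eq:sigma}, there is $t$ such that $\kappa(\Phi(u,v)(I))$ depends only on the $\sim_t$-classes of $u$ and $v$, as long as $\Phi(u,v)(I)\neq 0$. This remains true on $\widehat M^2$, since $\kappa$ is locally constant away from $0$. Some power $\zeta^P$ has idempotent image in $M_t$. Therefore $\kappa(f(n))$ is constant on the positive multiples $n$ of $P$ with $f(n)\neq 0$. By Lemma \ref{lem:zero}, $f=0$.

Finally, $x\gamma=x$ and $\epsilon y=y$. Using \eqref{eq:transfer} twice, we obtain
$$ 0=f(1)=\Phi(xz\epsilon,y)(I)=\Phi(x,zy)(I)=\Phi(xz,y)(I)=b^{-e(z)}\phi(z). $$
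So $\phi$ vanishes on $\Gamma_d$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:invertible}]
We first show that $\Sigma^*$ is good when $\dim\Sigma^*=D$.

Suppose that \eqref{eq:generic} fails. The Zariski closure of $\mu(\Sigma^*)$ in $GL_r(\C)$ is a closed submonoid, hence an algebraic group. Each coset of its identity component is irreducible, so it lies in the complexification of one of the two proper subspaces. The preimages of the cosets partition $\Sigma^*$ into finitely many regular languages of dimension less than $D$. These are good, and so is $\Sigma^*$.

Now assume \eqref{eq:generic}. Let $\varphi$ be a nonzero tame functional on $\A$, and take $d$ from Lemma \ref{lem:key}. Let $K$ be the set of words $w$ such that $([u],[v]) \in M_d^2$ is deep for every factorization $w=uv$. Restrict the two-sided automaton of $M_d$ to its deep states. Then $K$ is the disjoint union, over $\alpha\in M_d$, of the languages of paths from $(1,\alpha)$ to $(\alpha,1)$. No remaining state is full, so the induction hypothesis supplies the assumption on loops in Lemma \ref{lem:Kleene}. Thus $K$ is good, and $\varphi$ has rational profiles on $K$.

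For $w\notin K$, choose the factorization $w=uv$ with $u$ shortest such that $(\alpha,\beta)=([u],[v])$ is not deep. For fixed $\alpha$ and $\beta$, minimality of $u$ is a regular condition on $u$ alone. Hence $\Sigma^*\setminus K$ is a finite disjoint union of products $U_{\alpha,\beta}\,\beta$ of regular languages, with unique factorization. On each such product $\varphi(uv)\neq 0$, and
$$ \nu(\varphi(uv))=\sigma(u,v)+\nu(\Phi(u,v)(I)). $$
The last term is a constant, because $\Phi(u,v)(I)\bmod b^d$ is fixed and nonzero. By \eqref{eq:sigma}, the three profiles on $U_{\alpha,\beta}\,\beta$ are linear combinations of Cauchy products of rational series. So $\Sigma^*$ is good.

Finally, let $L$ be any regular language of dimension $D$. Take a deterministic automaton for $L$, and delete the states which lie on no accepting path. For each pair of states there are words $u,v$ with $uL_{qq'}v\subset L$. By invertibility, $\dim L_{qq'}\leq D$. The assumption on loops in Lemma \ref{lem:Kleene} holds by the case just proved and the induction hypothesis. As $L$ is a disjoint union of languages $L_{qq'}$, it is good.
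\end{proof}

\section{Proofs for arbitrary matrices} \label{sec:general}

We now remove the invertibility assumption by cutting words at the places where the rank drops. Factorization by rank is a standard device for matrix semigroups; see for example \cite{BS23}. Here Lemma \ref{lem:uniform} lets us replace the infinitely many resulting blocks with a finite alphabet.

\begin{proof}[Proof of Theorem \ref{thm:series}]
We show that $\Sigma^*$ is good by induction on the maximal rank $\rho$ of the matrices $\mu(a)$, $a \in \Sigma$, for all finite alphabets at once. The case $\rho=0$ is trivial. Let $\rho\geq 1$, let $\varphi$ be tame on $\Sigma^*$, and let $F$ be one of its profiles.

Call a pair of letters $(a,a')$ \emph{linked} if $\mu(aa')$ has rank $\rho$. A \emph{block} is a nonempty word in which all pairs of consecutive letters are linked. Every word factors uniquely into maximal blocks. Let $B_{aa'}$ be the set of blocks with first letter $a$ and last letter $a'$.

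We claim that there is a finite set $J_{aa'}\subset B_{aa'}$, and rational series $c_z$ for $z \in J_{aa'}$, supported on $B_{aa'}$, such that
\begin{equation} \label{eq:blocks}
F(uwv)=\sum_{z\in J_{aa'}}c_z(w)F(uzv) \qquad\text{for all } w\in B_{aa'} \text{ and } u,v\in\Sigma^*.
\end{equation}
If $\mu(a)$ or $\mu(a')$ has rank less than $\rho$, then $B_{aa'}$ has at most one element and the claim is clear.

For each letter $a$ of rank $\rho$, write $\mu(a)=X_aY_a$, where $X_a$ has size $r\times\rho$ and $Y_a$ has size $\rho\times r$. Two such letters $a,a'$ are linked if and only if $Y_aX_{a'}$ is invertible. For a block made of such letters we have
$$ \mu(a_1\cdots a_n)=X_{a_1}(Y_{a_1}X_{a_2})\cdots(Y_{a_{n-1}}X_{a_n})Y_{a_n}. $$
Encode this block by the word $(a_1,a_2)\cdots(a_{n-1},a_n)$ over the alphabet of linked pairs. This maps $B_{aa'}$ bijectively onto a regular language $B'$. The inverse map is a letter-to-letter morphism followed by prefixing $a$. It therefore pulls congruences back to congruences, and carries rational series to rational series.

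The functionals $g\mapsto\varphi(\mu(u)X_a\,g\,Y_{a'}\mu(v))$, for $u,v\in\Sigma^*$, thus form a family which is tame on $B'$ for the invertible morphism $(a_1,a_2)\mapsto Y_{a_1}X_{a_2}$. By Proposition \ref{prop:invertible}, Lemma \ref{lem:uniform} applies to $B'$. This proves \eqref{eq:blocks}.

Let $J$ be the union of the sets $J_{aa'}$, regarded as a new alphabet. Call a sequence $(z_1,\ldots,z_n)\in J^*$ \emph{admissible} if, for each $i<n$, the last letter of $z_i$ and the first letter of $z_{i+1}$ are not linked. The admissible sequences form a regular language. Let $F'$ be the series over $J$ equal to $F(z_1\cdots z_n)$ at admissible sequences and to $0$ elsewhere. Applying \eqref{eq:blocks} to one maximal block at a time gives
$$ F=\sum_{(z_1,\ldots,z_n)\in J^*}F'(z_1,\ldots,z_n)\,c_{z_1}\cdots c_{z_n}. $$
By closure under substitution, it remains to prove that $F'$ is rational.

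Let $\Sigma'$ be the finite set of admissible pairs $(z,z')$, and put $\mu'(z,z')=\mu(zz')$. Each word $zz'$ contains two consecutive letters which are not linked, so these matrices have rank less than $\rho$. Let $z$ be an element of $J$ or the empty word. The functional $g\mapsto\varphi(g\mu(z))$ is tame on $(\Sigma')^*$ for $\mu'$. By induction, the series
$$ (z_1,z_2)\cdots(z_{2n-1},z_{2n})\longmapsto F(z_1\cdots z_{2n}z) $$
is rational. Substitute for each pair the corresponding two-letter word over $J$, multiply on the right by $z$, and sum over $z$. Restricting the result to admissible sequences gives $F'$. Hence $F'$ is rational, and so is $F$.

All three profiles of $\varphi$ are therefore rational. The first is the characteristic function of $\{w:S(w)\neq 0\}$, so this language is regular.
\end{proof}

\end{document}
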